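\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{\bfseries Renormalized Volume and Loewner Energy\\ from Random Ideal Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
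Let $M$ be a convex cocompact hyperbolic $3$-manifold with conformal boundary $S$, and let $g$ be a conformal metric on $S$ whose logarithmic conformal factor has finite Dirichlet energy. Let $V_\lambda$ be the hyperbolic volume of the convex hull in $M$ of a Poisson process of intensity $\lambda$ on $(S,g)$. We prove that, as $\lambda\to\infty$,
\[
\E V_\lambda=\frac{\pi}{2}\lambda\operatorname{Area}(g)-\frac\pi2\chi(S)\bigl(\log(4\pi\lambda)+\gamma_{\mathrm E}\bigr)+W(M,g)+o(1),
\]
where $W(M,g)$ is the renormalized volume and $\gamma_{\mathrm E}$ is Euler's constant. As special cases, we express two quantities as limits of expected volumes of ideal polyhedra: the log-determinant of the Laplacian within any conformal class, which addresses a question of Leibon, and the Loewner energy of every Weil--Petersson curve.
\end{abstract}

\tableofcontents

\section{Introduction and selected results}

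\subsection{Ideal polyhedra in hyperbolic manifolds}

We use the upper half-space model $\HH^3=\{(z,h):z\in\CC,\ h>0\}$, with volume element $h^{-3}\dd z\dd h$ and ideal boundary $\widehat\CC$. In integrals, $\mathrm dz$ denotes planar Lebesgue measure. Let $\Gamma\subset\mathrm{PSL}_2(\CC)$ be a torsion-free convex cocompact group, possibly trivial, with non-empty domain of discontinuity $\Omega$. The manifold $M=\HH^3/\Gamma$ has infinite volume. Its conformal boundary $S=\Omega/\Gamma$ is a closed, possibly disconnected, Riemann surface with Euler characteristic $\chi$.

For a finite set $X\subset S$ with preimage $\widetilde X\subset\Omega$, let $P(X)\subset M$ be the quotient of the closed convex hull of $\widetilde X$, and put
\[
V(X):=\Vol P(X).
\]
If $\Gamma$ is trivial, then $P(X)$ is an ordinary ideal polyhedron. Its faces correspond to the empty circles of the Delaunay triangulation of $X$.

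Hyperbolic volume provides variational principles in both discrete and smooth conformal geometry. On the discrete side, volumes of ideal polyhedra govern circle patterns and discrete conformal maps; see Rivin~\cite{Rivin}, Bobenko, Pinkall and Springborn~\cite{BPS}, and David and Eynard~\cite{DE}. On the smooth side there is the renormalized volume $W(M,g)$ associated with a conformal metric $g$ on $S$; see Krasnov and Schlenker~\cite{KS}. Its dependence on $g$ is that of the log-determinant of the Laplacian, but it also depends on the moduli of $M$.

The idea of connecting the two sides by averaging over Poisson points is due to Leibon~\cite{Leibon}. Following a suggestion of Colin de Verdi\`ere, he asked for a functional of disc patterns whose normalized average converges to $\log\det\Delta$; see~\cite[Question~5.1]{Leibon}. For $n\ge4$ independent uniform points on the round sphere, Kabluchko and Schange~\cite[Theorem~1.1]{KabS} found the exact mean
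\begin{equation}\label{eq:sphere}
\E V=\pi\Bigl(\frac n2-\sum_{j=1}^{n-1}\frac1j\Bigr).
\end{equation}
The work closest to ours is that of Abrosimov and Ogarko~\cite[Theorem~1]{AO}. They showed that replacing the uniform law by a positive $C^4$ density changes~\eqref{eq:sphere}, in the limit, by $-\pi$ times the Onofri functional. We treat every convex cocompact manifold, identify the constant term including its dependence on moduli, and require only finite Dirichlet energy of the metric.

\subsection{Selected results}

The general expansion is Theorem~\ref{theo:main}. We first state two of its consequences.

If $\Gamma$ is non-elementary, then $S$ carries a conformal metric $g_{\mathrm{hyp}}$ of curvature $-1$. The renormalized volume of $M$ is $V_R(M):=W(M,g_{\mathrm{hyp}})$. In our normalization it vanishes for Fuchsian manifolds.

\begin{theorem}[Renormalized volume]\label{theo:VR}
Let $\Gamma$ be non-elementary, and let $X_\lambda$ be a Poisson process of intensity $\lambda$ on $(S,g_{\mathrm{hyp}})$. Then
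\[
V_R(M)=\lim_{\lambda\to\infty}\Bigl(\E V(X_\lambda)-\pi^2|\chi|\lambda-\frac\pi2|\chi|\bigl(\log(4\pi\lambda)+\gamma_{\mathrm E}\bigr)\Bigr).
\]
\end{theorem}

Next, let $\gamma\subset\widehat\CC$ be a Jordan curve with complementary components $\Omega_\pm$. Let $\DD_+$ be the unit disc, let $\DD_-$ be its exterior, and let $f_\pm:\DD_\pm\to\Omega_\pm$ be conformal maps. The \emph{Loewner energy} $I^L(\gamma)$ is a M\"obius invariant of the unoriented curve. By a theorem of Wang~\cite{Wang}, it equals the universal Liouville action of Takhtajan and Teo~\cite{TT} divided by $\pi$. That is, if $f_-(\infty)=\infty$, then
\begin{equation}\label{eq:IL}
I^L(\gamma)=\frac1\pi\int_{\DD_+}\Bigl|\frac{f_+''}{f_+'}\Bigr|^2\dd z+\frac1\pi\int_{\DD_-}\Bigl|\frac{f_-''}{f_-'}\Bigr|^2\dd z+4\log\Bigl|\frac{f_+'(0)}{f_-'(\infty)}\Bigr|.
\end{equation}
Curves of finite energy are called \emph{Weil--Petersson curves}. They are quasicircles, so they have zero area, but they need not be $C^1$.

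Take two independent Poisson processes $X,X'$ of intensity $\lambda$ on the round sphere. Cut both along $\gamma$, and glue the two copies of each side to each other. With $\iota(z)=1/\bar z$, this gives the configurations
\[
X^\pm:=f_\pm^{-1}(X\cap\Omega_\pm)\ \cup\ \iota\bigl(f_\pm^{-1}(X'\cap\Omega_\pm)\bigr).
\]
The total number of points is unchanged. The volume lost on average is the Loewner energy.

\begin{theorem}[Loewner energy]\label{theo:Loewner}
For every Weil--Petersson curve $\gamma$,
\[
\lim_{\lambda\to\infty}\E\bigl[V(X)+V(X')-V(X^+)-V(X^-)\bigr]=\frac\pi2\,I^L(\gamma).
\]
\end{theorem}

Even for analytic $\gamma$, the densities of $X^\pm$ are in general not $C^1$. For Weil--Petersson curves they may be unbounded. This is why we work with metrics of finite energy. For comparison, Bridgeman, Bromberg, Vargas Pallete and Wang~\cite{BBVW} relate $I^L$ to the volume between two Epstein surfaces, and Lam~\cite{Lam} studies a Weil--Petersson class of infinite circle patterns.

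Our results are asymptotic, and two questions are left open. We do not prove that the expectation in Theorem~\ref{theo:Loewner} diverges when $I^L(\gamma)=\infty$. Nor do we decide the question of~\cite{AO} whether the uniform law maximizes the expected volume for each fixed number of points.

\section{Epstein surfaces and the space of discs}

\subsection{The \texorpdfstring{$W$}{W}-volume}

Fix a smooth conformal metric $g_0$ on $S$, with area element $\mathrm dA$, total area $A$ and curvature $K$. In a M\"obius coordinate, write $g_0=\e^{2u}|\mathrm dz|^2$. The coordinate is \emph{normal at $a$} if $z(a)=0$, $u(0)=0$ and $\nabla u(0)=0$. Such a coordinate exists and is unique up to rotation.

We recall the following standard facts; see~\cite{Epstein,KS,BBB}. For $a\in\Omega$, let $a_t\in\HH^3$ be the point given by $(0,2\e^{-t})$ in a normal coordinate at $a$. For large $t$, these points form the lift of the \emph{Epstein surface} $\Sigma_t$, which bounds a compact, strictly convex domain $N_t\subset M$. The surfaces $\Sigma_t$ are equidistant, and their normal geodesics are $t\mapsto a_t$. Let $B$ be the shape operator of $\Sigma_t$, let $H=\operatorname{tr}B$, and let $\mathrm dA_t$ be its area element. Then, uniformly on $S$,
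\begin{equation}\label{eq:epstein}
H\dd A_t=\bigl(\tfrac12\e^{2t}+O(\e^{-2t})\bigr)\dd A,
\qquad
\det B\dd A_t=\bigl(\tfrac14\e^{2t}+O(1)\bigr)\dd A.
\end{equation}
The quantity
\begin{equation}\label{eq:W}
W(M,g_0):=\Vol N_t-\frac14\int_{\Sigma_t}H\dd A_t+\pi\chi t
\end{equation}
does not depend on $t$. For smooth $\varphi$ it satisfies the Polyakov formula
\begin{equation}\label{eq:polyakov}
W(M,\e^{2\varphi}g_0)=W(M,g_0)-\frac14\int_S\bigl(|\nabla\varphi|^2+2K\varphi\bigr)\dd A.
\end{equation}

\begin{definition}
A metric $g=\e^{2\varphi}g_0$ has \emph{finite energy} if $\varphi$ belongs to the Sobolev space $H^1(S)$. For such $g$, we define $W(M,g)$ by~\eqref{eq:polyakov}. We denote its area by $A_g$, and the Poisson process with intensity measure $\lambda\e^{2\varphi}\dd A$ by $X_\lambda^g$.
\end{definition}

By Trudinger's inequality, $\e^{2\varphi}\in L^p(S)$ for every finite $p$.

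\subsection{Discs and dual volume}

An open round disc $D\subset\widehat\CC$ bounds an open half-space $H_D\subset\HH^3$. The space of discs carries a M\"obius invariant measure $\nu$, given by $r^{-3}\dd z\dd r$ in terms of centre and radius. We need two classical expressions for $\nu$; see~\cite[Chapter~17]{Santalo}. Planes that cross a fixed geodesic at arclength $T$, with unit normal $\mathbf n$ at angle $\beta$ to it, have $\mathrm d\nu=|\cos\beta|\dd\mathbf n\dd T$. Tangent planes of a convex surface moving with normal speed $v$ have $\mathrm d\nu=v\det B\dd A_t\dd t$.

Fix a large $t_0$. Put $N:=N_{t_0}$ and $r_0:=2\e^{-t_0}$. Let $\cD$ be the set of discs whose closed half-space misses the lift $\widetilde N$. The boundary plane of such a half-space is tangent to exactly one lifted $\Sigma_t$, at exactly one point. Hence $\cD$ consists of the discs $D(x,r)$, $x\in\Omega$, $0<r<r_0$, given by $\{|z|<r\}$ in a normal coordinate at $x$. By~\eqref{eq:epstein}, with $r=2\e^{-t}$,
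\begin{equation}\label{eq:nu}
\mathrm d\nu=\bigl(1+O(r^2)\bigr)r^{-3}\dd A(x)\dd r.
\end{equation}
We take $t_0$ so large that $\{|z|<10r_0\}$ embeds in $S$, and $|u|\le1/10$ on it, for every normal coordinate. Integrals over $\cD$ are understood modulo $\Gamma$.

The \emph{dual volume} of a compact convex domain $Q\subset M$ is
\[
V^*(Q):=\Vol Q-\frac12\int_{\partial Q}H.
\]
For polyhedral $Q$, the integral means the sum over the edges of length times exterior dihedral angle. The next lemma is the equivariant form of the classical Crofton formula.

\begin{lemma}\label{lem:crofton}
If $Q\supset N$ is compact and convex, with smooth or polyhedral boundary, then
\[
V^*(N)-V^*(Q)=\nu\{D\in\cD:H_D\cap\widetilde Q\ne\varnothing\}.
\]
\end{lemma}

\begin{proof}
Under a normal variation with speed $v$, the volume changes at rate $\int v$, and $\int H$ changes at rate $\int 2v(\det B+1)$. Thus $V^*$ changes at rate $-\int v\det B$. This is minus the signed $\nu$-measure swept out by the tangent planes. Any two smooth strictly convex domains can be joined through such domains: push both far outwards, where they are bounded by Epstein surfaces, and interpolate between the two metrics. This proves the formula for such domains. Both sides are continuous in the Hausdorff metric, so the general case follows by approximation.
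\end{proof}

\subsection{A formula for the volume}

Call a disc \emph{empty} if it misses $\widetilde X$. The lift of $P(X)$ is the complement of the union of the half-spaces of all empty discs. Any disc outside $\cD$ can be shrunk until its half-space is tangent to $\widetilde N$, so it contains some $D(x,r_0)$. Therefore, if $X$ is $\delta$-dense in $(S,g_0)$ and $\delta$ is small enough, then all empty discs belong to $\cD$. We call $X$ \emph{generic} if no four points of $\widetilde X$ lie on the boundary of a disc in $\cD$.

Let $n_D:=|D\cap\widetilde X|$. For two nearby points $a,b$, put
\[
\ell(a,b):=\log\bigl(\tfrac14|a-b|^2\bigr)+u(a)+u(b)=\lim_{T\to\infty}\bigl(d_{\HH^3}(a_T,b_T)-2T\bigr).
\]
The discs with $a,b$ on their boundary form a pencil, parametrized by an angle. Let $\theta(a,b)$ be the angular measure of those which are empty and belong to $\cD$.

\begin{lemma}[Volume of a dense configuration]\label{lem:volume}
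There is a bounded measurable function $\kappa$ on $S$ such that, for every generic and sufficiently dense $X$,
\begin{equation}\label{eq:volume}
V(X)=V^*(N)+\sum_{a\in X}\kappa(a)+\int_{\cD}(n_D-1)_+\dd\nu+\frac12\sum_{\{a,b\}\subset X}\theta(a,b)\,\ell(a,b).
\end{equation}
Moreover, $\sum_{\{a,b\}}\theta(a,b)=\pi|X|$.
\end{lemma}

\begin{proof}
\textit{Step 1. Truncation.}
The boundary of $P(X)$ consists of finitely many ideal triangles. The number $\theta(a,b)$ is the exterior dihedral angle at $ab$ if $ab$ is an edge, and it is zero otherwise. The link of an ideal vertex is a convex Euclidean polygon, so the angles at each vertex add up to $2\pi$. This gives the last assertion.

Let $P_T$ be the convex hull of $N$ and the points $a_T$, $a\in X$. These sets increase and exhaust the interior of $P(X)$. For large $T$, every half-space $H_{D(x,r_0)}$ contains some $a_T$. Hence $N$ lies in the interior of $P_T$, and every face of $P_T$ is spanned by points $a_T$. There are finitely many candidate faces modulo $\Gamma$, and in the Klein model $a_T=a+O(\e^{-2T})$. By genericity, $P_T$ eventually has the combinatorics of $P(X)$, and its dihedral angles differ from those of $P(X)$ by $O(\e^{-2T})$. Consequently,
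\begin{equation}\label{eq:trunc}
V(X)=V^*(P_T)+\pi|X|T+\frac12\sum\theta(a,b)\,\ell(a,b)+o(1).
\end{equation}

\medskip\noindent\textit{Step 2. Counting planes.}
Let $n_D^T$ be the number of points $a_T$ in $H_D$, and put $\nu_a(T):=\nu\{D\in\cD:a_T\in H_D\}$. By Lemma~\ref{lem:crofton},
\[
V^*(P_T)=V^*(N)-\sum_{a\in X}\nu_a(T)+\int_{\cD}(n_D^T-1)_+\dd\nu.
\]
The ray $T\mapsto a_T$ starts in $\widetilde N$, so it never leaves $H_D$ after entering it. Hence $n_D^T\uparrow n_D$ for $\nu$-almost every $D$, and the integral converges by monotone convergence.

The set $\widetilde N$ lies behind the plane orthogonal to this ray at $a_{t_0}$. A plane through $a_T$ misses that plane if $\cos\beta\,\cosh(T-t_0)>1$. Integrating $\cos\beta\dd\mathbf n$ gives
\[
\pi\tanh^2(T-t_0)\le\nu_a'(T)\le\pi.
\]
Thus $\kappa(a):=\lim_{T\to\infty}(\pi T-\nu_a(T))$ exists and lies in $[\pi t_0,\pi t_0+\pi]$. Substituting into~\eqref{eq:trunc} proves~\eqref{eq:volume}.
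\end{proof}

\begin{lemma}[Sparse configurations are negligible]\label{lem:negligible}
Let $g$ have finite energy, and let $\delta>0$. The probability that $X_\lambda^g$ is not $\delta$-dense is $O(\e^{-c\lambda})$ for some $c>0$. This event contributes $o(1)$ to the expectation of $V(X_\lambda^g)$ and of each term on the right of~\eqref{eq:volume}.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many open sets of diameter less than $\delta$. Each has positive $g$-area, which gives the first claim.

By~\eqref{eq:nu}, the discs of $\cD$ containing both $a$ and $b$ have measure at most $C(1+|\log d(a,b)|)$, where $d$ is the $g_0$-distance. Hence every term on the right of~\eqref{eq:volume} is bounded in absolute value by
\[
C\Bigl(1+|X|^2+\sum_{\{a,b\}\subset X}|\log d(a,b)|\Bigr).
\]
For a fixed generic and sufficiently dense set $Y$, we have $V(X)\le V(X\cup Y)$, and the same bound applies to $X\cup Y$. Since $\e^{2\varphi}\in L^2$, these bounds have second moments of polynomial growth in $\lambda$. The Cauchy--Schwarz inequality completes the proof.
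\end{proof}

\section{Main results}

\begin{theorem}[Expected volume of a Poisson hull]\label{theo:main}
For every conformal metric $g$ of finite energy on $S$, as $\lambda\to\infty$,
\begin{equation}\label{eq:main}
\E V(X_\lambda^g)=\frac\pi2\lambda A_g-\frac\pi2\chi\bigl(\log(4\pi\lambda)+\gamma_{\mathrm E}\bigr)+W(M,g)+o(1).
\end{equation}
\end{theorem}

We first identify $W$ for a smooth metric. We then derive an exact formula in the plane, which controls changes of the metric in $H^1$.

\subsection{Smooth metrics}

\begin{proposition}\label{prop:smooth}
There are an absolute constant $c_*$ and a constant $C(M,g_0)$ such that
\[
\E V(X_\lambda^{g_0})=C(M,g_0)\lambda-\frac\pi2\chi\log\lambda+c_*\chi+W(M,g_0)+o(1).
\]
\end{proposition}

\begin{proof}
Below, $c_1,c_2,\dots$ are absolute constants, while $C_1,C_2$ may depend on $(M,g_0,t_0)$. Write $W=W(M,g_0)$, and let $F(D)$ be the $g_0$-area of $D$. By Lemma~\ref{lem:negligible}, it suffices to take expectations on the right of~\eqref{eq:volume}. The sum of the $\kappa(a)$ contributes $\lambda\int\kappa\dd A$.

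\medskip\noindent\textit{Step 1. The distribution of $F$.}
Let $\varepsilon=2\e^{-t}$. By~\eqref{eq:epstein} and~\eqref{eq:W},
\[
V^*(N_t)=W-\pi\chi t-\tfrac18\e^{2t}A+o(1).
\]
Lemma~\ref{lem:crofton} therefore gives
\[
\nu\{D(x,r)\in\cD:r>\varepsilon\}=\frac{A}{2\varepsilon^2}+\pi\chi\log\frac2\varepsilon+V^*(N)-W+o(1).
\]
In a normal coordinate at $x$ we have $\Delta u(0)=-K(x)$. Hence
\[
F(D(x,r))=\pi r^2\bigl(1-\tfrac14K(x)r^2+O(r^3)\bigr).
\]
The radius at which $F$ equals $s:=\pi\varepsilon^2$ thus satisfies $r^{-2}=\varepsilon^{-2}-K(x)/4+o(1)$. By~\eqref{eq:nu}, replacing the condition $r>\varepsilon$ by $F>s$ changes the measure by $-\frac18\int K\dd A+o(1)$. By the Gauss--Bonnet theorem, $G(s):=\nu\{D\in\cD:F(D)>s\}$ satisfies
\begin{equation}\label{eq:G}
G(s)=\frac{\pi A}{2s}-\frac\pi2\chi\log s+V^*(N)-W+c_1\chi+o(1),\qquad s\downarrow0.
\end{equation}

\medskip\noindent\textit{Step 2. The integral over discs.}
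The variable $n_D$ is Poisson with mean $\lambda F(D)$. Hence
\[
\E\int_{\cD}(n_D-1)_+\dd\nu=\int_{\cD}\bigl(\e^{-\lambda F}-1+\lambda F\bigr)\dd\nu=\lambda\int_0^\infty(1-\e^{-\lambda s})G(s)\dd s.
\]
Write $G(s)=\frac{\pi A}{2s}\mathbf 1_{\{s<1\}}+G_1(s)$, where $G_1$ is integrable. The first summand contributes $\frac\pi2A\lambda(\log\lambda+\gamma_{\mathrm E})+o(1)$. The second contributes $\lambda\int G_1-\int_0^\infty\e^{-s}G_1(s/\lambda)\dd s$. By~\eqref{eq:G}, the total is
\begin{equation}\label{eq:discs}
\frac\pi2A\lambda\log\lambda+C_1\lambda-\frac\pi2\chi\log\lambda+W-V^*(N)+c_2\chi+o(1).
\end{equation}

\medskip\noindent\textit{Step 3. The sum over edges.}
For dense configurations, the last term of~\eqref{eq:volume} equals
\[
\frac12\sum\theta(a,b)\bigl(\ell(a,b)+\log\lambda\bigr)-\frac\pi2|X|\log\lambda.
\]
By the Mecke formula~\cite[Theorem~4.4]{LP}, the first summand has expectation
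\[
\frac{\lambda^2}4\int_S J(a)\dd A(a),
\qquad
J(a):=\iint\e^{2u(b)-\lambda F(D)}\Bigl(\log\frac{\lambda|b|^2}4+u(b)\Bigr)\dd\theta\dd b.
\]
Here we use a normal coordinate at $a$, and $D\in\cD$ runs through the pencil determined by $0$ and $b$.

Parametrize $(b,\theta)$ by the centre $v$ of $D$ and the angular position $\beta$ of $b$ on $\partial D$. By~\eqref{eq:jacobian} below, $\mathrm db\dd\theta=2\sin^2\theta\dd\beta\dd v$. Substitute $v=\lambda^{-1/2}w$. Since $\lambda F(D)\ge|w|^2$, the region $|w|>\log\lambda$ contributes less than any power of $\lambda$. On the remaining region, use
\[
u(\lambda^{-1/2}\zeta)=\lambda^{-1}q(\zeta)+O(\lambda^{-3/2}|\zeta|^3),
\]
where $q$ is a quadratic form with $\Delta q=-K(a)$. The term of first order in $q$ is a rotation invariant linear functional of $q$, hence a multiple of $\Delta q$. (The same argument is used for volume increments in~\cite[Lemma~6]{AO}.) Thus, uniformly in $a$,
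\[
J(a)=c_3\lambda^{-1}+c_4K(a)\lambda^{-2}+o(\lambda^{-2}).
\]
The sum over edges therefore contributes $-\frac\pi2A\lambda\log\lambda+C_2\lambda+c_5\chi+o(1)$. Adding this to~\eqref{eq:discs} and to the first two terms of~\eqref{eq:volume} proves the claim.
\end{proof}

\subsection{An exact formula in the plane}

In this subsection, $D(z,r)$ is the Euclidean disc with centre $z$ and radius $r$. The bounded discs with two given points $a,b$ on their boundary are parametrized by $\theta\in(0,\pi)$, where $2\theta$ is the counterclockwise central angle from $a$ to $b$. In particular, $|a-b|=2r\sin\theta$.

Fix $\eta\in C_c^\infty(\CC)$ and $\rho>0$. For a finite set $X\subset\CC$, define
\begin{equation}\label{eq:L}
L(X):=\sum_{\{a,b\}\subset X}\int_0^\pi\eta(z)\,\mathbf 1_{\{r<\rho,\ D(z,r)\cap X=\varnothing\}}\log(2\sin\theta)\dd\theta.
\end{equation}
For a non-negative function $f\in L^2(\CC)$ with compact support, put
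\[
m(z,r):=\int_{D(z,r)}f,
\qquad
f_n(z,r):=\frac1{2\pi}\int_0^{2\pi}f(z+r\e^{\ii\alpha})\,\e^{-\ii n\alpha}\dd\alpha.
\]

\begin{proposition}[Mean of the local volume]\label{prop:exact}
If $X$ is a Poisson process with intensity $\lambda f$, then
\begin{equation}\label{eq:exact}
\E L(X)=\frac\pi2\lambda\int\eta f+R_\lambda
-\frac14\int\Delta\eta\int_0^\rho\bigl(\e^{-\lambda m}-1\bigr)\frac{\mathrm dr}r\dd z
-\frac\pi2\lambda\int\eta\,\bigl(f_0\e^{-\lambda m}\bigr)\big|_{r=\rho}\dd z,
\end{equation}
where
\[
R_\lambda:=\pi^2\lambda^2\int\eta(z)\int_0^\rho\e^{-\lambda m}\Bigl(-\frac12|f_1|^2+\sum_{n\ge2}\frac{2|f_n|^2}{n(n^2-1)}\Bigr)r\dd r\dd z.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Fourier expansion.}
Write $a=z+r\e^{\ii\alpha}$ and $b=z+r\e^{\ii\beta}$. The midpoint $p$, half-length $s$ and direction $\omega$ of the chord satisfy $\mathrm da\dd b=4s\dd s\dd\omega\dd p$. Since $s=r\sin\theta$ and $\mathrm d\alpha\dd\beta=2\dd\omega\dd\theta$, we obtain
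\begin{equation}\label{eq:jacobian}
\mathrm da\dd b\dd\theta=2r\sin^2\theta\dd\alpha\dd\beta\dd r\dd z.
\end{equation}
Multiplying $\log(2\sin\theta)=-\sum_{n\ge1}n^{-1}\cos2n\theta$ by $2-2\cos2\theta$ gives
\[
4\sin^2\theta\,\log(2\sin\theta)=1-\frac32\cos2\theta+\sum_{n\ge2}\frac{2\cos2n\theta}{n(n^2-1)}.
\]
The Mecke formula now yields
\[
\E L(X)=R_\lambda+\pi^2\lambda^2\int\eta\int_0^\rho\e^{-\lambda m}\bigl(f_0^2-|f_1|^2\bigr)r\dd r\dd z.
\]

\medskip\noindent\textit{Step 2. The last integrand is a divergence.}
Suppose first that $f$ is smooth. Then $\partial_rm=2\pi rf_0$ and $|\nabla_zm|=2\pi r|f_1|$. The divergence theorem gives the Darboux equation (compare~\cite{John})
\[
r\,\partial_r\bigl(r^{-1}\partial_rm\bigr)=\int_{D(z,r)}\Delta f=\Delta_zm.
\]
Hence $\Psi:=\e^{-\lambda m}-1$ satisfies
\[
\partial_r\Bigl(\frac{\partial_r\Psi}r\Bigr)-\frac{\Delta_z\Psi}r=4\pi^2\lambda^2r\,\e^{-\lambda m}\bigl(f_0^2-|f_1|^2\bigr).
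\]
Multiply by $\eta/4$ and integrate. Since $r^{-1}\partial_r\Psi=-2\pi\lambda f_0\e^{-\lambda m}$ tends to $-2\pi\lambda f$ as $r\downarrow0$, this proves~\eqref{eq:exact}. For fixed $\lambda$, all terms depend continuously on $f\ge0$ in $L^2$, so the general case follows by approximation.
\end{proof}

The remainder $R_\lambda$ is quadratic in the oscillation of $f$ on circles. For this reason, one derivative in $L^2$ suffices to compute its limit.

\begin{lemma}\label{lem:limit}
Suppose that $f=\e^{2u}$ with $u\in H^1$ on the $2\rho$-neighbourhood of $\operatorname{supp}\eta$. Suppose also that $\|\nabla u\|_{L^2(D(z,\rho))}\le1$ for all $z\in\operatorname{supp}\eta$. Then
\[
\lim_{\lambda\to\infty}R_\lambda=-\frac14\int\eta\,|\nabla u|^2\dd z.
\]
\end{lemma}

\begin{proof}
Let $\bar u$ be the mean of $u$ over $D(z,r)$. Put $y:=r\e^{\bar u}$, and $v(\zeta):=u(z+r\zeta)-\bar u$ for $\zeta$ in the unit disc $\DD$. Jensen's inequality gives $m\ge\pi y^2$. Moreover,
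\[
|r\,\partial_r\bar u|=\frac1\pi\Bigl|\int_\DD\zeta\cdot\nabla v\dd\zeta\Bigr|\le\frac{\|\nabla v\|_{L^2(\DD)}}{\sqrt{2\pi}}<\frac12.
\]
Thus $y$ is increasing in $r$, tends to $0$ with $r$, and satisfies $\mathrm dr/r\le2\dd y/y$.

\medskip\noindent\textit{Step 1. Domination.}
The function $v$ has mean zero and $\|\nabla v\|_{L^2}\le1$. By Trudinger's inequality and its trace version, $\e^{|v|}$ is bounded in $L^p(\DD)$ and in $L^p(\partial\DD)$ for every finite $p$, with bounds depending only on $p$. Use $|\e^{2v}-1|\le2|v|\e^{2|v|}$, H\"older's inequality and the trace embedding $W^{1,3/2}(\DD)\subset L^3(\partial\DD)$. Together with the Poincar\'e inequality, they give
\[
\|\e^{2v}-1\|_{L^2(\partial\DD)}\le C\|v\|_{L^3(\partial\DD)}\le C\|\nabla v\|_{L^{3/2}(\DD)}\le Cr\,\mathcal M(z).
\]
Here $\mathcal M^{3/2}$ is the Hardy--Littlewood maximal function of $|\nabla u|^{3/2}$, extended by zero. Since $|\nabla u|^{3/2}\in L^{4/3}$, we have $\mathcal M\in L^2$.

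By Parseval's identity, $\sum_{n\ge1}|f_n|^2\le Cr^2\e^{4\bar u}\mathcal M(z)^2$. The inner integral in $R_\lambda$, multiplied by $\lambda^2$, is therefore at most
\[
C\mathcal M(z)^2\int_0^\infty(\lambda y^2)^2\e^{-\pi\lambda y^2}\frac{\mathrm dy}y=C'\mathcal M(z)^2
\]
in absolute value. The same estimate shows that radii bounded away from $0$ do not contribute to the limit.

\medskip\noindent\textit{Step 2. Pointwise limit.}
Let $z$ be an $L^2$-Lebesgue point of $\nabla u$. As $r\downarrow0$, we have $v/r\to\nabla u(z)\cdot\zeta$ in $H^1(\DD)$. Since $|\e^{2v}-1-2v|\le2v^2\e^{2|v|}$, it follows that $(\e^{2v}-1)/r\to2\nabla u(z)\cdot\zeta$ in $L^2(\partial\DD)$. Consequently,
\[
|f_1|^2=r^2\e^{4\bar u}\bigl(|\nabla u(z)|^2+o(1)\bigr),
\qquad
\sum_{n\ge2}|f_n|^2=o(r^2\e^{4\bar u}).
\]
We also have $m=\pi y^2(1+o(1))$ and $\mathrm dr/r=(1+o(1))\dd y/y$. Hence $\pi^2\lambda^2$ times the inner integral converges to
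\[
-\frac{\pi^2}2|\nabla u(z)|^2\int_0^\infty y^4\e^{-\pi y^2}\frac{\mathrm dy}y=-\frac14|\nabla u(z)|^2.
\]
Dominated convergence completes the proof.
\end{proof}

\subsection{Metrics of finite energy}

\begin{proposition}[Change of metric]\label{prop:change}
For any two conformal metrics $g_1,g_2$ of finite energy,
\[
\E V(X_\lambda^{g_2})-\E V(X_\lambda^{g_1})=\frac\pi2\lambda(A_{g_2}-A_{g_1})+W(M,g_2)-W(M,g_1)+o(1).
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Localization.}
With a partition of unity, we can pass from $g_1$ to $g_2$ in finitely many steps. We may therefore assume that $g_1=g_2$ outside a compact subset $Z$ of a small coordinate disc $U$, whose half-space $H_U$ embeds in $M$. Write $g_i=\e^{2u_i}|\mathrm dz|^2$ on $U$. Integrating by parts in~\eqref{eq:polyakov} gives
\begin{equation}\label{eq:Wlocal}
W(M,g_2)-W(M,g_1)=-\frac14\int_U\bigl(|\nabla u_2|^2-|\nabla u_1|^2\bigr)\dd z.
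\end{equation}
Choose $\eta\in C_c^\infty(U)$ equal to $1$ near $Z$. Then choose $\rho$ so small that $\eta=1$ within distance $10\rho$ of $Z$, that the $10\rho$-neighbourhood of $\operatorname{supp}\eta$ lies in $U$, and that Lemma~\ref{lem:limit} applies to $u_1$ and $u_2$. Couple $X_i:=X_\lambda^{g_i}$, $i=1,2$, so that they agree outside $Z$.

\medskip\noindent\textit{Step 2. Reduction to the plane.}
We claim that, for $\delta$ small enough, almost surely on the event that both configurations are $\delta$-dense,
\begin{equation}\label{eq:VL}
V(X_2)-V(X_1)=L(X_2\cap U)-L(X_1\cap U).
\end{equation}
On this event all empty discs are uniformly small, and those near $\operatorname{supp}\eta$ have radius less than $\rho$. The two hulls differ only inside the half-spaces of empty discs that meet $Z$. There, $\partial P(X_i)$ is the graph $h=h_i(z)$ formed by the hemispheres circumscribed about the Delaunay triangles of $X_i$. Hence the left side of~\eqref{eq:VL} equals $\frac12\int(h_2^{-2}-h_1^{-2})\dd z$.

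Let $\Lambda(\alpha):=-\int_0^\alpha\log(2\sin\theta)\dd\theta$. By the formula for the volume of an ideal tetrahedron~\cite{Milnor}, the integral of $\frac12h_i^{-2}$ over a triangle is the sum of $\Lambda$ over its three angles. Group these terms by edges. An edge with opposite angles $\alpha,\alpha'$ receives
\[
\Lambda(\alpha)+\Lambda(\alpha')=\int_\alpha^{\pi-\alpha'}\log(2\sin\theta)\dd\theta.
\]
The range of integration is exactly the set of empty discs in the pencil of that edge. The contributions of the two configurations differ only where $\eta=1$. This proves~\eqref{eq:VL}.

\medskip\noindent\textit{Step 3. Expectations.}
We have $|L(X)|\le C|X|^2$. By Lemma~\ref{lem:negligible}, identity~\eqref{eq:VL} therefore holds in expectation up to $o(1)$. Apply Proposition~\ref{prop:exact} to $f=\e^{2u_i}\mathbf 1_U$. The terms containing $\Delta\eta$ cancel, because they only involve discs that miss $Z$. The terms at $r=\rho$ are exponentially small, because $m(\cdot,\rho)$ is continuous and positive on $\operatorname{supp}\eta$. The difference of the first terms is $\frac\pi2\lambda(A_{g_2}-A_{g_1})$. By Lemma~\ref{lem:limit}, the difference of the remainders converges to~\eqref{eq:Wlocal}.
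\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The processes $X_\lambda^{2g_0}$ and $X_{2\lambda}^{g_0}$ have the same law. Comparing the linear terms in Propositions~\ref{prop:smooth} and~\ref{prop:change} gives $C(M,g_0)=\pi A/2$.

To find $c_*$, take $M=\HH^3$ and the round metric of area $4\pi$. Then $N_t$ is a ball of radius $t$, and~\eqref{eq:W} gives $W=0$. Averaging~\eqref{eq:sphere} over a Poisson number of points with mean $4\pi\lambda$ yields
\[
\E V=2\pi^2\lambda-\pi\bigl(\log(4\pi\lambda)+\gamma_{\mathrm E}\bigr)+o(1).
\]
Since $\chi=2$, we obtain $c_*=-\frac\pi2(\log4\pi+\gamma_{\mathrm E})$. This proves~\eqref{eq:main} for smooth metrics on every $M$, and Proposition~\ref{prop:change} extends it to all metrics of finite energy.
\end{proof}

\section{Examples}

\subsection{Metrics of constant curvature}

The metric $g_{\mathrm{hyp}}$ has area $2\pi|\chi|$, so Theorem~\ref{theo:VR} is a special case of Theorem~\ref{theo:main}. For flat boundaries, the logarithmic term is absent.

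\begin{example}[Solid tori]
Let $\Gamma$ be generated by $z\mapsto\e^{l+\ii\vartheta}z$ with $l>0$, and let $g=|\mathrm dz|^2/|z|^2$. Then $A_g=2\pi l$, and $N_t$ is the tube of radius $t$ around the closed geodesic. It has volume $\pi l\sinh^2t$, and $\int H\dd A_t=2\pi l\cosh2t$. Hence $W=-\pi l/2$, and
\[
\E V(X_\lambda^g)=\pi^2l\lambda-\frac{\pi l}2+o(1).
\]
\end{example}

\subsection{The determinant of the Laplacian}

By Koebe's retrosection theorem, every connected closed Riemann surface $S$ is the conformal boundary of a convex cocompact handlebody $M$. Fix one.

\begin{corollary}
There is a constant $c(M)$ such that, for every smooth conformal metric $g$ on $S$, the zeta-regularized determinant satisfies
\[
\log\det\Delta_g=c(M)+\log A_g+\frac1{3\pi}\lim_{\lambda\to\infty}\Bigl(\E V(X_\lambda^g)-\frac\pi2\lambda A_g+\frac\pi2\chi\log\lambda\Bigr).
\]
\end{corollary}

\begin{proof}
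By Polyakov's formula for determinants~\cite{OPS}, passing from $g_0$ to $\e^{2\varphi}g_0$ changes $\log(\det\Delta_g/A_g)$ by $-\frac1{12\pi}\int(|\nabla\varphi|^2+2K\varphi)\dd A$. Compare this with~\eqref{eq:polyakov} and apply Theorem~\ref{theo:main}.
\end{proof}

Thus the volume of the hull is a functional of the kind sought in~\cite[Question~5.1]{Leibon}, in every genus and without a curvature assumption. There are two qualifications. The points are sampled from the metric $g$ itself, rather than from a fixed reference metric, and the normalizing constant depends on the conformal class and its filling.

\subsection{Weil--Petersson curves}

Let $\gamma$ be a Weil--Petersson curve, and write $W(g):=W(\HH^3,g)$. This quantity is M\"obius invariant, for instance by Theorem~\ref{theo:main}. The round metric is $g_0=\e^{2\sigma}|\mathrm dz|^2$, where $\sigma=\log(2/(1+|z|^2))$.

Given a smooth metric $g=\e^{2\psi}g_0$, write $f_\pm^*g=\e^{2\varphi_\pm}g_0$ on $\DD_\pm$. The integrals in~\eqref{eq:IL} are finite, so $\varphi_\pm\in H^1$. Reflecting in the unit circle, we obtain metrics $g^\pm$ of finite energy on $\widehat\CC$.

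The following identity is a form of Wang's determinant formula~\cite{Wang} and of the cutting identity of Viklund and Wang~\cite{VW}. We include a proof in the generality needed here.

\begin{lemma}\label{lem:cut}
For every smooth conformal metric $g$ on $\widehat\CC$,
\[
2W(g)-W(g^+)-W(g^-)=\frac\pi2I^L(\gamma).
\]
\end{lemma}

\begin{proof}
Let $\cS:=\int_{\widehat\CC}(|\nabla\psi|^2+2\psi)\dd A$ and $\cS_\pm:=\int_{\DD_\pm}(|\nabla\varphi_\pm|^2+2\varphi_\pm)\dd A$. By~\eqref{eq:polyakov}, the left side is half of $\mathcal E(\psi):=\cS_++\cS_--\cS$. It depends neither on the M\"obius coordinate nor on the choice of $f_\pm$, so we may assume that $f_-(\infty)=\infty$.

\medskip\noindent\textit{Step 1. Dependence on $\psi$.}
The Dirichlet integral is conformally invariant, and $\gamma$ has zero area. Hence the terms quadratic in $\psi$ cancel, and $\mathcal E(\psi)=\mathcal E(0)+T(\psi)$ for a bounded linear functional $T$ on $H^1(\widehat\CC)$. For $\psi=0$ we have $\Delta_{g_0}\varphi_\pm=1-\e^{2\varphi_\pm}$. Green's formula then shows that $T$ vanishes on functions supported away from $\gamma$.

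\medskip\noindent\textit{Step 2. Metrics that are Euclidean near $\gamma$.}
Let $g=\e^{2\omega}|\mathrm dz|^2$ with $\omega=0$ near $\gamma$. By Step~1, we may assume that $\omega=0$ on $\Omega_+$ as well. For a centred disc or annulus $B$, the equation $\Delta\sigma=-\e^{2\sigma}$ gives
\[
\int_B\bigl(|\nabla(u-\sigma)|^2+2(u-\sigma)\e^{2\sigma}\bigr)\dd z=\int_B|\nabla u|^2\dd z-2\int_{\partial B}u\,\partial_{\mathbf n}\sigma+c(B),
\]
where $c(B)$ does not depend on $u$. Put $u:=\omega\circ f_-+\log|f_-'|$, and let a bar denote the mean over a centred circle. Up to absolute additive constants,
\begin{align*}
\cS_+&=\int_{\DD_+}|f_+''/f_+'|^2\dd z+4\pi\log|f_+'(0)|,\\
\cS&=\lim_{R\to\infty}\Bigl(\int_{|z|<R}|\nabla\omega|^2\dd z+8\pi\bar\omega(R)+8\pi\log R\Bigr),\\
\cS_-&=\lim_{R\to\infty}\Bigl(\int_{1<|z|<R}|\nabla u|^2\dd z+8\pi\bar u(R)+8\pi\log R\Bigr)-4\pi\bar u(1).
\end{align*}
Let $b:=|f_-'(\infty)|$. Then $\bar u(1)=\log b$ and $\bar u(R)=\bar\omega(bR)+\log b+o(1)$. The function $\log|f_-'|$ is harmonic on $\DD_-$, including at $\infty$, and $\omega\circ f_-$ vanishes near the unit circle. By Green's formula, the mixed term in $\int|\nabla u|^2$ tends to $0$. Comparing $\cS_-$ at radius $R$ with $\cS$ at radius $bR$, we obtain
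\[
\cS_--\cS=\int_{\DD_-}|f_-''/f_-'|^2\dd z-4\pi\log b+\mathrm{const}.
\]
By~\eqref{eq:IL}, $\mathcal E=\pi I^L(\gamma)+\mathrm{const}$. Taking $\gamma$ to be the unit circle shows that the constant is $0$.

\medskip\noindent\textit{Step 3. Arbitrary metrics.}
Apply Step~2 in the coordinates $z$, $2z$ and $1/(z-p)$, where $p\notin\gamma$. Since $I^L$ is M\"obius invariant, we get $T(1)=0$ and $T(\log|\cdot-p|)=0$. The logarithmic potential of the distribution $T\in H^{-1}$ is thus a locally square integrable function that vanishes off the null set $\gamma$. Hence $T=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Loewner}]
Take $g=g_0$. The configuration $X^\pm$ is a Poisson process with the law of $X_\lambda^{g^\pm}$, and $A_{g^+}+A_{g^-}=2A_g$. Apply Theorem~\ref{theo:main} to each of the four configurations. The linear and logarithmic terms cancel, and the limit is $2W(g)-W(g^+)-W(g^-)$. By Lemma~\ref{lem:cut}, this equals $\frac\pi2I^L(\gamma)$.
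\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\small
\bibitem{AO} N.~Abrosimov and V.~Ogarko. Random ideal hyperbolic polytopes: Conformal corrections to the mean and universal Gaussian fluctuations. arXiv:2612.27542, 2026.
\bibitem{BPS} A.~Bobenko, U.~Pinkall and B.~Springborn. Discrete conformal maps and ideal hyperbolic polyhedra. \emph{Geom. Topol.} 19, 2015.
\bibitem{BBB} M.~Bridgeman, J.~Brock and K.~Bromberg. Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume. \emph{Duke Math. J.} 168, 2019.
\bibitem{BBVW} M.~Bridgeman, K.~Bromberg, F.~Vargas Pallete and Y.~Wang. Universal Liouville action as a renormalized volume and its gradient flow. \emph{Duke Math. J.} 174, 2025.
\bibitem{DE} F.~David and B.~Eynard. Planar maps, circle patterns and 2D gravity. \emph{Ann. Inst. Henri Poincar\'e D} 1, 2014.
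\bibitem{Epstein} C.~L. Epstein. Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space. Preprint, Princeton University, 1984.
\bibitem{John} F.~John. \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}. Interscience, 1955.
\bibitem{KabS} Z.~Kabluchko and P.~Schange. Expected hyperbolic volumes of random beta polytopes. arXiv:2604.27793, 2026.
\bibitem{KS} K.~Krasnov and J.-M. Schlenker. On the renormalized volume of hyperbolic 3-manifolds. \emph{Comm. Math. Phys.} 279, 2008.
\bibitem{Lam} W.~Y. Lam. Infinite circle patterns in the Weil--Petersson class. arXiv:2603.09639, 2026.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Leibon} G.~Leibon. Random Delaunay triangulations and metric uniformization. \emph{Int. Math. Res. Not.}, 2002. Numbering as in arXiv:math/0010316.
\bibitem{Milnor} J.~Milnor. Hyperbolic geometry: the first 150 years. \emph{Bull. Amer. Math. Soc.} 6, 1982.
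\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.} 80, 1988.
\bibitem{Rivin} I.~Rivin. Euclidean structures on simplicial surfaces and hyperbolic volume. \emph{Ann. of Math.} 139, 1994.
\bibitem{Santalo} L.~A. Santal\'o. \emph{Integral Geometry and Geometric Probability}. Addison-Wesley, 1976.
\bibitem{TT} L.~Takhtajan and L.-P. Teo. Weil--Petersson metric on the universal Teichm\"uller space. \emph{Mem. Amer. Math. Soc.} 183, 2006.
\bibitem{VW} F.~Viklund and Y.~Wang. Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. \emph{Geom. Funct. Anal.} 30, 2020.
\bibitem{Wang} Y.~Wang. Equivalent descriptions of the Loewner energy. \emph{Invent. Math.} 218, 2019.
\end{thebibliography}
\end{document}
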